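\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\p}{\partial}
\newcommand{\ho}{(\partial_t-\Delta)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf RICCI CURVATURE AND SINGULARITIES OF THE PARABOLIC REDUCTIONS OF 11D SUPERGRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fei, Guo, and Phong reduced $11D$ supergravity on a warped product $M^{1,p}\times M^{10-p}$ to a parabolic flow on $M^{10-p}$. They showed that it continues while the full curvature tensor, the warping function, and two differential forms stay bounded. We prove that for $p\geq4$ a bound on the Ricci curvature of space-time alone is enough. For $p\leq3$ the only other obstruction is the degeneration of the warping factor to zero, and this does occur. We also strengthen the original criterion for every $p$, as well as the criteria of Fei--Guo--Phong and of Y.~Li for the Euclidean flow. The main tool is a logarithmic estimate for the $4$-form.
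\end{abstract}

\section{Introduction}

The bosonic fields of $11D$ supergravity \cite{CJS} are a metric $g$ and a closed $4$-form $F$. Fei, Guo, and Phong \cite{FGP} proposed to look for solutions of the field equations among the stationary points of
\begin{equation}\label{flow}
\p_tg=-2\Ric+F^2-\frac13|F|^2g,\qquad
\p_tF=-\Box F-\frac{\sigma}{2}\,d\star(F\wedge F),
\end{equation}
where $\sigma=1$ in Lorentzian signature and $\sigma=-1$ in Euclidean signature. A survey is given in \cite{Ph}, and our conventions are listed in Appendix A. For the Ricci flow, \v Se\v sum \cite{Se} proved that the Ricci tensor is unbounded at every finite-time singularity. The purpose of this paper is to find out how far this remains true for (\ref{flow}) when no bound on $F$ is assumed.

In Lorentzian signature, a parabolic system is obtained in \cite{FGP} from the ansatz
\begin{equation}\label{ansatz}
g=e^f\tilde g+\hat g,\qquad F=dV_{\tilde g}\wedge\beta+\Psi
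\qquad\mbox{on } M^{1,p}\times M .
\end{equation}
Here $0\leq p\leq10$ and $\Ric(\tilde g)=\lambda\tilde g$. The unknowns are a Riemannian metric $\hat g$, a function $f$, a closed $(3-p)$-form $\beta$, and a closed $4$-form $\Psi$ on a manifold $M$ of dimension $n=10-p$. If $p\geq4$ then $\beta=0$. Put $m=p+1$ and
\[
E=e^{-mf/2}\beta,\qquad
\hat h=\Psi^2-\sigma E^2-\frac13(|\Psi|^2-\sigma|E|^2)\hat g,
\]
\[
S=-\frac23\sigma|E|^2-\frac13|\Psi|^2-2\lambda e^{-f}.
\]
With all operators taken with respect to $\hat g$, the reduced flow is\footnote{The exponent in front of $\beta^2$ and the sign of the $\Psi\wedge\Psi$ term are those of \cite[\S4]{FGP}. For $p=0$, the tensor $F^2$ has mixed components $\langle E,\iota_i\Psi\rangle$, which need not vanish. In that case we regard (\ref{red}) as a system in its own right, and we never use that it lifts to (\ref{flow}).}
\begin{equation}\label{red}
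\begin{aligned}
\p_t\hat g&=-2\Ric(\hat g)+m\big(\nabla^2f+\tfrac12df\otimes df\big)+\hat h,\\
\p_tf&=\Delta f+\tfrac m2|\nabla f|^2+S,\\
\p_t\beta&=-\Box\beta-\tfrac m2\,d\iota_{\nabla f}\beta
+\tfrac{\sigma(-1)^p}{2}\,d\big(e^{mf/2}\star(\Psi\wedge\Psi)\big),\\
\p_t\Psi&=-\Box\Psi+\tfrac m2\,d\iota_{\nabla f}\Psi+d\star(E\wedge\Psi).
\end{aligned}
\end{equation}
By \cite[Theorem 1]{FGP}, this system has a short-time solution when $M$ is compact, the forms stay closed, and at a finite maximal time $T$
\begin{equation}\label{old1}
\limsup_{t\to T^-}\,\sup_M\big(|Rm(\hat g)|+|f|+|\beta|+|\Psi|\big)=\infty .
\end{equation}

For the metrics (\ref{ansatz}), the quantity $|\Ric(g)|^2=R_{AB}R^{AB}$ is a sum of squares in either signature and is a function on $M\times[0,T)$; see (\ref{ric}). For a function $P\geq0$ on $M\times[0,T)$, set
\[
\I(P)=\int_0^T\Big(\sup_{M\times[0,t]}P\Big)\,dt .
\]
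If $\I(P)=\infty$, then $P$ is unbounded, and in fact $\limsup_{t\to T^-}(T-t)^\alpha\sup_MP=\infty$ for all $\alpha<1$. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be compact, and let $(\hat g,f,\beta,\Psi)$ be a solution of (\ref{red}) with maximal existence time $T<\infty$. Let $g$ be the $11$-dimensional metric (\ref{ansatz}).

{\rm (a)} If $p\geq4$, or if $\sigma=-1$ and $p\geq2$, then $\I(|\Ric(g)|)=\infty$. In particular,
\[
\limsup_{t\to T^-}\,\sup_M|\Ric(g)|=\infty .
\]

{\rm (b)} If $\sigma=1$ and $p\leq3$, then
\[
\limsup_{t\to T^-}\,\sup_M|\Ric(g)|=\infty
\qquad\mbox{or}\qquad
\lim_{t\to T^-}\min_Mf=-\infty .
\]

{\rm (c)} For all $p$ and $\sigma$, with $\lambda_+=\max(\lambda,0)$,
\begin{align}
\I\big(|\Ric(\hat g)|+|E|^2+|\Psi|^2+\lambda_+e^{-f}\big)&=\infty,\label{c1}\\
\I\big(|Rm(\hat g)|+|E|^2+\lambda_+e^{-f}\big)&=\infty.\label{c2}
\end{align}
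\end{theorem}

Parts (a) and (b) cover all the Lorentzian reductions, and they involve neither the Weyl tensor nor the forms. For each $p\leq3$ there is a Lorentzian solution with $T<\infty$ along which $g$ is flat. Thus the range $p\geq4$ is optimal in Lorentzian signature, and the second alternative in (b) is needed. Each of the two statements in (c) implies (\ref{old1}), and none of the three terms in (\ref{c2}) can be omitted in general. The examples are in Appendix B.

\medskip
Consider next the Euclidean flow on an arbitrary compact $M^{11}$. At a finite maximal time, \cite[Theorem 2]{FGP} gives
\begin{equation}\label{old2}
\limsup_{t\to T^-}\,\sup_{M^{11}}\big(|Rm|+|F|\big)=\infty ,
\end{equation}
and Y.~Li \cite{Li} proved the same for $|\Ric|+|F|+|\nabla F|$. The next theorem contains both results. It shows in particular that either one of Li's two conditions on the form is enough.

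\begin{theorem}\label{euclid}
Let $(g,F)$, with $dF=0$, solve (\ref{flow}) with $\sigma=-1$ on a compact Riemannian manifold $M^{11}$, with maximal existence time $T<\infty$. Then
\[
\I\big(|\Ric|+\min\{|F\wedge F|,\,|d^\dagger F|\}\big)=\infty .
\]
\end{theorem}

We do not know whether the second term can be removed here, nor whether Theorem \ref{main}(a) holds for $\sigma=-1$ and $p\leq1$. The difficulty comes from the Chern--Simons term and is described in Appendix B.

\medskip
Under a Ricci bound, the Bochner formula for $|F|^2$ is of little help, since it contains the full curvature tensor. We use instead the function $|F|^2-2R$, whose evolution involves only the Ricci curvature. Combinations of this kind are familiar from the work of List \cite{L} and Streets \cite{St} on other coupled Ricci flows. In our case, the trace term in (\ref{flow}) makes $|F|^2$ and $R$ diffuse at different rates, and the maximum principle does not apply. We show that this mismatch costs only a logarithm of the curvature. The argument then closes by Gronwall's inequality, as in the criterion of Beale, Kato, and Majda \cite{BKM} for the Euler equations.

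Once the fields are under control, the passage from $\Ric$ to $Rm$ follows known lines. For the Ricci flow, estimates for the growth of $Rm$ in terms of $\Ric$ are due to B.~Wang \cite{W} and to Kotschwar, Munteanu, and Wang \cite{KMW}. Proposition \ref{growth} is a version for coupled flows, which we derive from a theorem of Anderson \cite{A}. The criterion (\ref{c1}) is analogous to one of G.~Chen \cite{C} for flows of $G_2$ structures.

\section{The Reduced Equations}

In this section we put the reduced flow and the Euclidean flow in a common form, and we attach to the reduced flow a compact Riemannian $11$-manifold.

\subsection{A change of gauge}

As in \cite[\S4]{FGP}, pull (\ref{red}) back by the diffeomorphisms generated by $-\frac m2\nabla f$. This does not change the supremum of any quantity in Theorem \ref{main}. We use the Weitzenb\"ock formula and the identity $L_{\nabla f}=d\iota_{\nabla f}$ on closed forms, and substitute $\beta=e^{mf/2}E$. The result is
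\begin{equation}\label{gauge}
\begin{aligned}
\p_t\hat g&=-2\Ric(\hat g)+\tfrac m2df\otimes df+\hat h,\\
\ho f&=S,\\
\ho E&=-\big(\tfrac m2S+\tfrac{m^2}4|\nabla f|^2\big)E+Rm*E+\nabla^2f*E\\
&\quad+\Psi*\nabla\Psi+\nabla f*\Psi*\Psi,\\
\ho\Psi&=Rm*\Psi+\nabla E*\Psi+E*\nabla\Psi .
\end{aligned}
\end{equation}
With $w=|\lambda|^{1/2}e^{-f/2}$ we also have
\[
\ho df=-\Ric(\hat g)(\nabla f,\cdot)+dS,\qquad
\ho w=-\big(\tfrac12S+\tfrac14|\nabla f|^2\big)w .
\]
Both $S$ and $\hat h$ are quadratic in the collection of tensors $\A=(df,E,\Psi,w)$. Hence $(\hat g,\A)$ solves a system of the type
\begin{equation}\label{sys}
\begin{aligned}
\p_tg&=-2\Ric+\A*\A,\\
\ho\A&=Rm*\A+\A*\nabla\A+\A*\A*\A .
\end{aligned}
\end{equation}
The Euclidean flow is also of this type, with $\A=F$.

If $|Rm(\hat g)|+|\A|^2$ is bounded on a finite time interval, then $S$ is bounded. By the maximum principle so is $f$, and hence so is $|\beta|$. Therefore (\ref{old1}) implies that, in the setting of Theorem \ref{main},
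\begin{equation}\label{unb}
\sup_{M\times[0,T)}\big(|Rm(\hat g)|+|\A|^2\big)=\infty .
\end{equation}

\subsection{A Riemannian model}

The Ricci tensor of the warped product (\ref{ansatz}) is $\rho\,e^f\tilde g+\mathcal R$, where
\begin{equation}\label{ric}
\begin{gathered}
\rho=\lambda e^{-f}-\tfrac12\big(\Delta f+\tfrac m2|\nabla f|^2\big),\qquad
\mathcal R=\Ric(\hat g)-\tfrac m2\big(\nabla^2f+\tfrac12df\otimes df\big),\\
|\Ric(g)|^2=m\rho^2+|\mathcal R|^2 .
\end{gathered}
\end{equation}
The first two equations of (\ref{red}) can thus be written as
\begin{equation}\label{ode}
\p_t\hat g=-2\mathcal R+\hat h,\qquad
\p_tf=-2\rho-\tfrac23\sigma|E|^2-\tfrac13|\Psi|^2 .
\end{equation}
These formulas depend on $\tilde g$ only through $\lambda$ and $\sigma$. Choose a compact Riemannian $m$-manifold $(N,g_N)$ of constant curvature with $\Ric(g_N)=\lambda g_N$. This is possible because $\lambda=0$ when $m=1$. For a solution of (\ref{red}), define on $N\times M$
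\[
\bar g=e^fg_N+\hat g,\qquad \bar F=dV_N\wedge\beta+\Psi .
\]

\begin{lemma}\label{model}
We have $|\Ric(\bar g)|=|\Ric(g)|$, $|\bar F|^2=|E|^2+|\Psi|^2$, and
\begin{equation}\label{rmbar}
|Rm(\hat g)|+e^{-f/2}|\nabla^2e^{f/2}|\leq C|Rm(\bar g)| .
\end{equation}
Under the hypotheses of Theorem \ref{main}(a), the pair $(\bar g,\bar F)$ solves (\ref{flow}) with $\sigma=-1$.
\end{lemma}

\pf The first assertions follow from (\ref{ric}) and the warped product formulas $\bar R_{ijkl}=\hat R_{ijkl}$ and $\bar R_{iajb}=-e^{-f/2}(\nabla^2e^{f/2})_{ij}\,\bar g_{ab}$. Here $i,j,k,l$ refer to $M$ and $a,b$ to $N$.

For $p\geq4$ the system (\ref{red}) does not involve $\sigma$, so in the last assertion we may take $\sigma=-1$. The form $\iota_a\bar F$ has degree $m-1\geq1$ along $N$, while the terms of $\iota_i\bar F$ have degree $m$ or $0$ along $N$. So $\bar F^2$ has no mixed components. With the operators on the right taken on $M$, we find
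\begin{align*}
\bar F^2&=|E|^2e^fg_N+E^2+\Psi^2,\\
dd^\dagger\bar F&=dV_N\wedge d\big(d^\dagger\beta+\tfrac m2\iota_{\nabla f}\beta\big)
+d\big(d^\dagger\Psi-\tfrac m2\iota_{\nabla f}\Psi\big),\\
\star(\bar F\wedge\bar F)&=2\star(E\wedge\Psi)+dV_N\wedge e^{mf/2}\star(\Psi\wedge\Psi).
\end{align*}
Substituting these into (\ref{flow}) gives exactly (\ref{red}), as in \cite[\S2]{FGP}. \eop

\section{Estimates for Coupled Ricci Flows}

In this section $(g,\A)$ is a smooth solution of a system (\ref{sys}) on $X\times[0,T)$, where $X$ is compact of dimension $\nu$ and $T<\infty$. The system is invariant under parabolic rescaling by any $\mu>0$. This multiplies $g$ and $t$ by $\mu$, and a covariant component of $\A$ of rank $k$ by $\mu^{(k-1)/2}$, so that $|Rm|$ and $|\A|^2$ are divided by $\mu$. Set
\[
\Lambda(t)=\frac2T+\sup_{X\times[0,t]}\big(|Rm|+|\A|^2\big).
\]

\subsection{Derivative estimates}

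We need the Shi-type estimates of \cite{Sh,FGP,C} in scale-invariant form, and we include the proof.

\begin{lemma}\label{shi}
For $j\geq0$ and at any time $t\geq T/2$,
\[
|\nabla^jRm|+|\nabla^{j+1}\A|\leq C_j\,\Lambda(t)^{1+j/2}.
\]
If $\int_0^T\Lambda\,dt<\infty$, then $\Lambda$ is bounded.
\end{lemma}

\pf Since $t\geq1/\Lambda(t)$, we may rescale and assume that $|Rm|+|\A|^2\leq1$ on $X\times[0,1]$. We need estimates at time $1$. The curvature satisfies
\[
\ho Rm=Rm*Rm+Rm*\A*\A+\nabla^2(\A*\A).
\]
With $a_j=|\nabla^j\A|$ and $r_j=|\nabla^jRm|$, we get
\begin{align*}
\ho a_0^2&\leq-a_1^2+C,\\
\ho a_1^2&\leq-2a_2^2+Ca_1(r_1+a_2+a_1^2+1),\\
\ho r_0^2&\leq-2r_1^2+C(a_2+a_1^2+1).
\end{align*}
Let $G=(64+a_0^2)a_1^2+r_0^2$. The cross term in $\ho G$ is at most $8a_1^2a_2\leq\frac14a_1^4+64a_2^2$. Young's inequality then gives $\ho G\leq-\frac12a_1^4+C\leq-cG^2+C$. By the maximum principle, $a_1\leq C$ on $[\frac12,1]$.

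Put $P_i=r_i^2+a_{i+1}^2$. Let $j\geq1$, and suppose that $P_0,\dots,P_{j-1}$ are bounded on $[s,1]$ for some $s<1$. Give $\nabla^l\A$ the weight $l+1$ and $\nabla^lRm$ the weight $l+2$. Then $\ho\nabla^iRm$ and $\ho\nabla^{i+1}\A$ are sums of products of total weight $i+4$, each with at least two factors. Factors of weight at most $j+1$ are bounded, and for $i\leq j$ each product has at most one other factor. Hence
\[
\ho P_i\leq-P_{i+1}+C(1+P_i),\qquad i=j-1,\ j .
\]
For a large constant $C'$ it follows that $\ho\big((t-s)P_j+C'P_{j-1}\big)\leq C$. So $P_j$ is bounded on $[\frac{1+s}2,1]$, and the first assertion follows by induction.

In particular, the time derivative of $|Rm|+|\A|^2$ is at most $C\Lambda^2$ for $t\geq T/2$. Thus $\Lambda(t)\leq\Lambda(T/2)+C\int_{T/2}^t\Lambda^2$, and Gronwall's inequality gives $\Lambda(t)\leq\Lambda(T/2)\exp(C\int_0^T\Lambda)$. \eop

\subsection{The growth of the curvature}

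\begin{proposition}\label{growth}
Let $Q\geq1$ be continuous and nondecreasing on $[0,T)$, with $|\Ric|+|\A|^2\leq Q(t)$ at time $t$. Set $\Theta(t)=\int_0^tQ$. Then
\[
\Lambda(t)\leq C\,Q(t)\,e^{C\Theta(t)} .
\]
\end{proposition}

This is trivial for $\nu\leq1$, so let $\nu\geq2$. Write $\omega_\nu$ for the volume of the Euclidean unit ball. We say that a metric on $X$ has the property $V(r)$ if
\begin{equation}\label{Vr}
|\Ric|\leq r^{-2},\qquad
\mathrm{Vol}\,B(x,s)\geq(1-\varepsilon)\omega_\nu s^\nu
\quad\mbox{for all }x\in X,\ 0<s\leq r .
\end{equation}
Anderson's theorem \cite[Theorem 3.2]{A} provides constants $\varepsilon\in(0,\frac12)$, $c$, and $C$, depending only on $\nu$, with the following property. Under $V(r)$, every ball $B(x,cr)$ carries harmonic coordinates in which $\frac12\delta_{ij}\leq g_{ij}\leq2\delta_{ij}$ and $r|\p g_{ij}|\leq C$. We fix this $\varepsilon$.

It follows that there is $\theta=\theta(\nu)\in(0,1)$ such that $V(r)$ implies, for all $x$,
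\begin{gather}
\mathrm{Vol}\,B(x,s)\geq(1-\varepsilon/2)\,\omega_\nu s^\nu\quad\mbox{for }0<s\leq\theta r,\label{A1}\\
\int_{B(x,\theta r)}|Rm|^{2\nu}\leq Cr^{-3\nu}.\label{A2}
\end{gather}
Indeed, (\ref{A1}) follows from the $C^1$ bound. The bound (\ref{A2}) is the interior $W^{2,2\nu}$ estimate for the equation $g^{kl}\p_k\p_lg_{ij}=-2R_{ij}+O(|\p g|^2)$.

Define $\kappa>0$ by $e^{-\nu\kappa}(1-\varepsilon/2)=1-\varepsilon$. If $e^{-\kappa}g\leq g'\leq e^\kappa g$, then $B_{g'}(x,s)$ contains $B_g(x,e^{-\kappa/2}s)$. This gives the following stability property:
\begin{equation}\label{stab}
\parbox{0.8\textwidth}{if $g$ satisfies the volume bound in (\ref{A1}) for $s\leq r'$, and $e^{-\kappa}g\leq g'\leq e^\kappa g$, then $g'$ satisfies the volume bound in (\ref{Vr}) for $s\leq r'$.}
\end{equation}

\noindent{\it Proof of Proposition \ref{growth}. }
Choose $r_*>0$ so that $g(0)$ has $V(r_*)$. Fix $t$, and let $r_0=\min(r_*,Q(t)^{-1/2})$. Then $|\Ric|\leq r_0^{-2}$ on $[0,t]$. Since $|\p_tg|\leq CQ$, we can divide $[0,t]$ into $k\leq1+C\Theta(t)$ intervals, on each of which $\int\sup_X|\p_tg|\leq\kappa$. By (\ref{A1}) and (\ref{stab}), if $V(r')$ holds at the start of such an interval with $r'\leq r_0$, then $V(\theta r')$ holds throughout it. Hence $V(r)$ holds on $[0,t]$ with
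\[
r=\theta^kr_0,\qquad r^{-2}\leq CQ(t)e^{C\Theta(t)}.
\]

Let $(x_0,t_0)$ be a maximum point of $|Rm|+|\A|^2$ on $X\times[0,t]$, and let $L=\Lambda(t)=\Lambda(t_0)$. If $t_0\leq T/2$, or $L\leq r^{-2}$, or $|Rm|(x_0,t_0)\leq L/4$, the required estimate is immediate. Otherwise Lemma \ref{shi} gives $|Rm|\geq L/8$ on $B(x_0,cL^{-1/2})$ at time $t_0$, where we may take $c\leq\theta$. By (\ref{Vr}) and (\ref{A2}), $L^{2\nu-\nu/2}\leq Cr^{-3\nu}$, that is, $L\leq Cr^{-2}$. \eop

\subsection{A minimum principle with logarithmic loss}

The next lemma replaces the maximum principle when the equation contains the Laplacian of a bounded function. Its constants do not depend on the full curvature tensor or on a lower volume bound.

\begin{lemma}\label{minp}
Given $a,c_0,C_0>0$, there are $c_1,C_1>0$, depending only on these numbers and on $\nu$, with the following property. Let $g(t)$, $-1\leq t\leq0$, be a smooth family of metrics on $X$ with $|\Ric|+|\p_tg|\leq C_0$. Let $z\geq0$ and $b$ be smooth functions, and $Y$ a smooth vector field, such that
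\[
(\p_t-a\Delta)z\geq c_0-C_0z+\Delta b+\dv Y .
\]
Then, with supremum norms taken over $X\times[-1,0]$, we have for every $\ell\geq1$
\[
\min_Xz(\cdot,0)\geq c_1-C_1\big(\ell\,\|b\|+e^{-\ell}\|\nabla b\|+\|Y\|\big).
\]
\end{lemma}

\pf In this proof, constants depend only on $a,c_0,C_0,\nu$. Let $\tau=-t$. Let $\varphi$ solve $\p_\tau\varphi=a\Delta_{g(-\tau)}\varphi$ on $0\leq\tau\leq1$, starting from any smooth positive function of integral $1$. Then $c\leq\int\varphi\leq C$. Following the entropy computations of Perelman \cite{P} and Ni \cite{N}, consider
\[
I=\int\varphi|\nabla\log\varphi|^2,\qquad J=\int\varphi|\nabla^2\log\varphi|^2 .
\]
We have $\Delta\varphi=\varphi\Delta\log\varphi+\varphi|\nabla\log\varphi|^2$ and $\int\Delta\varphi=0$. By the Cauchy--Schwarz inequality,
\[
I\leq CJ^{1/2},\qquad\int|\Delta\varphi|\leq CJ^{1/2},\qquad\int|\nabla\varphi|\leq CI^{1/2}.
\]
The Bochner formula gives
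\[
(\p_\tau-a\Delta)\frac{|\nabla\varphi|^2}{\varphi}
=-2a\varphi|\nabla^2\log\varphi|^2-\frac{(2a\Ric+\p_\tau g)(\nabla\varphi,\nabla\varphi)}{\varphi},
\]
so that $I'\leq-2aJ+CI\leq-cI^2+CI$. Hence $I\leq C/\tau$, whatever the initial function, and then $\int_{\tau/2}^\tau J\leq C/\tau$. We conclude that
\begin{equation}\label{ker}
\int|\nabla\varphi|\leq C\tau^{-1/2},\qquad
\int_{\tau/2}^{\tau}\!\int|\Delta\varphi|\leq C\qquad(0<\tau\leq1).
\end{equation}
For $\tau\leq e^{-2\ell}$ we integrate by parts and use the first bound. We cover $[e^{-2\ell},1]$ by at most $C\ell$ dyadic intervals and use the second bound on each. This yields
\begin{equation}\label{logl}
\int_0^1\Big|\int b\,\Delta\varphi\Big|\,d\tau\leq Ce^{-\ell}\|\nabla b\|+C\ell\,\|b\| .
\end{equation}
Now $y(t)=\int z\varphi$ is nonnegative, and
\[
\frac{dy}{dt}\geq c-Cy+\int b\,\Delta\varphi-\int\langle Y,\nabla\varphi\rangle .
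\]
Multiply by $e^{Ct}$ and integrate over $[-1,0]$. By (\ref{ker}) and (\ref{logl}), $y(0)$ satisfies the asserted lower bound. It remains to let the initial function concentrate at a minimum point of $z(\cdot,0)$. \eop

\section{Estimates for the Euclidean Flow}

In this section $(g,F)$ solves (\ref{flow}) with $\sigma=-1$ on $M^{11}\times[0,T)$, where $M^{11}$ is compact, $dF=0$, and $T<\infty$. We write $u=|F|^2$ and
\[
\D=|F^2|^2-\frac43u^2+2|d^\dagger F|^2-\langle d^\dagger F,\star(F\wedge F)\rangle .
\]
Theorem \ref{euclid} and Theorem \ref{main}(a) will both follow from the next statement.

\begin{proposition}\label{key}
Let $K\geq1$ be continuous and nondecreasing on $[0,T)$, with $\int_0^TK\,dt<\infty$. Suppose that, for some $\delta>0$ and at every time $t$,
\[
|\Ric|\leq K(t),\qquad\D\geq\delta u^2-K(t)^2 .
\]
Then $|Rm|+|F|^2$ is bounded on $M^{11}\times[0,T)$.
\end{proposition}

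\subsection{The evolution of $|F|^2-2R$}

\begin{lemma}\label{ident}
The function $v=u-2R$ satisfies
\[
\Big(\p_t-\frac13\Delta\Big)v=-\frac43\Delta R-\D+4\langle\Ric,F^2\rangle-\frac23uR-4|\Ric|^2 .
\]
\end{lemma}

\pf We use an orthonormal frame and sum over repeated indices. From $dF=0$ we get $\nabla_jF=e^i\wedge\iota_j\nabla_iF$. Therefore
\[
\nabla_iF^2_{ij}=\tfrac12\nabla_ju-\langle d^\dagger F,\iota_jF\rangle,\qquad
\nabla_j\nabla_iF^2_{ij}=\tfrac12\Delta u-\langle dd^\dagger F,F\rangle+|d^\dagger F|^2 .
\]
The tensor $h=F^2-\frac13ug$ has trace $\frac13u$. By the variation formula for the scalar curvature,
\begin{align}
\p_tR&=\Delta R+2|\Ric|^2-\langle h,\Ric\rangle+\nabla_j\nabla_ih_{ij}-\Delta\,\mathrm{tr}\,h\nonumber\\
&=\Delta R+2|\Ric|^2-\langle\Ric,F^2\rangle+\tfrac13uR
-\tfrac16\Delta u-\langle dd^\dagger F,F\rangle+|d^\dagger F|^2 .\label{dR}
\end{align}
Next, $F\wedge F\wedge\nabla_iF$ vanishes because it is a $12$-form. Applying $\iota_i$ to it gives the second equality in
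\begin{align*}
\langle F,d\star(F\wedge F)\rangle\,dV
&=2\,\iota_iF\wedge F\wedge\nabla_iF
=-F\wedge F\wedge\iota_i\nabla_iF\\
&=\langle d^\dagger F,\star(F\wedge F)\rangle\,dV .
\end{align*}
Since $\p_tu=2\langle F,\p_tF\rangle-\langle\p_tg,F^2\rangle$, it follows that
\[
\p_tu=-2\langle dd^\dagger F,F\rangle+\langle d^\dagger F,\star(F\wedge F)\rangle
+2\langle\Ric,F^2\rangle-|F^2|^2+\tfrac43u^2 .
\]
Subtract twice (\ref{dR}). The terms $\langle dd^\dagger F,F\rangle$ cancel, and the Laplacian terms add up to $\frac13\Delta u-2\Delta R=\frac13\Delta v-\frac43\Delta R$. \eop

\subsection{The logarithmic estimate}

\noindent{\it Proof of Proposition \ref{key}. }
Let $Q(t)=K(t)+\sup_{M^{11}\times[0,t]}u$ and $\Theta(t)=\int_0^tQ$. We claim that
\begin{equation}\label{log}
Q(t)\leq CK(t)\big(1+\Theta(t)\big).
\end{equation}
Fix $t$, and write $K,Q,\Theta,\Lambda$ for the values at $t$. Lemma \ref{ident} and the hypotheses give, on $[0,t]$,
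\begin{equation}\label{vineq}
\Big(\p_t-\frac13\Delta\Big)v\leq-\frac43\Delta R-\frac\delta4v^2+CK^2 .
\end{equation}
Let $\mu=v(x_0,t_0)$ be the maximum of $v$ on $M^{11}\times[0,t]$. Then $Q\leq\mu+CK$. So (\ref{log}) holds if $t_0\leq3T/4$, and also if $\mu\leq N_0K$, where $N_0\geq4/T$ is a large constant to be chosen independently of $t$.

Assume that neither is the case. For $N_0$ large we then have $Q\leq2\mu$. The interval $[t_0-1/\mu,t_0]$ lies in $[T/2,t]$. Rescale the flow by $\mu$, so that this interval becomes $[-1,0]$. In the rescaled flow,
\[
|\Ric|+|\p_tg|\leq C,\qquad|R|\leq C\frac K\mu,\qquad
|\nabla R|\leq C\Big(\frac\Lambda\mu\Big)^{3/2}\leq Ce^{C_2\Theta}.
\]
The last bound comes from Lemma \ref{shi} and Proposition \ref{growth}.

In the rescaled flow, the function $z=1-v$ is nonnegative and vanishes at $(x_0,0)$. Since $v^2\geq1-2z$, for $N_0$ large (\ref{vineq}) implies
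\[
\Big(\p_t-\frac13\Delta\Big)z\geq\frac\delta8-\frac\delta2z+\frac43\Delta R .
\]
Apply Lemma \ref{minp} with $a=\frac13$, $b=\frac43R$, and $Y=0$. We obtain
\[
c_1\leq C\ell\,\frac K\mu+Ce^{C_2\Theta-\ell}\qquad\mbox{for all }\ell\geq1 .
\]
Take $\ell=C_2\Theta+\ell_0$, with a constant $\ell_0\geq1$ so large that the last term is at most $c_1/2$. Then $\mu\leq CK(1+\Theta)$, and (\ref{log}) follows.

The estimate (\ref{log}) says that $\frac{d}{dt}\log(1+\Theta)\leq CK$. Since $K$ is integrable, $\Theta$ is bounded. By (\ref{log}) and Proposition \ref{growth}, $\Lambda\leq CQ\leq CK$. So $\Lambda$ is integrable, and it is bounded by Lemma \ref{shi}. \eop

\noindent{\it Proof of Theorem \ref{euclid}. }
Suppose that
\[
K(t)=1+\sup_{M^{11}\times[0,t]}\big(|\Ric|+\min\{|F\wedge F|,|d^\dagger F|\}\big)
\]
is integrable. As observed in \cite{FGP}, $|F^2|^2\geq\frac1{11}(\mathrm{tr}\,F^2)^2=\frac{16}{11}u^2$. Hence
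\[
\D\geq\tfrac4{33}u^2+2|d^\dagger F|^2-|d^\dagger F|\,|F\wedge F| .
\]
At points where $|F\wedge F|\leq K$, the sum of the last two terms is at least $-K^2/8$. At points where $|d^\dagger F|\leq K$, it is at least $-CKu$. In both cases $\D\geq\frac1{11}u^2-CK^2$. Proposition \ref{key}, applied with a constant multiple of $K$, now contradicts (\ref{old2}). \eop

\section{Estimates for the Reduced Flow}

We now prove the three parts of Theorem \ref{main} in turn.

\subsection{The case $p\geq4$, or $\sigma=-1$ and $p\geq2$}

For the forms given by the ansatz, the Chern--Simons term can be absorbed.

\begin{lemma}\label{alg}
There is $\delta>0$ with the following property. Let $e^1,\dots,e^{11}$ be an orthonormal coframe, and let $F=e^1\wedge e^2\wedge e^3\wedge\alpha+\Psi$, where the $1$-form $\alpha$ and the $4$-form $\Psi$ involve only $e^4,\dots,e^{11}$. Then
\begin{equation}\label{algi}
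|F^2|^2-\tfrac43|F|^4-\tfrac18|F\wedge F|^2\geq\delta|F|^4 .
\end{equation}
\end{lemma}

\pf After a rotation, $\alpha$ is a multiple of $e^4$. Write $\Psi=e^4\wedge\gamma+\chi$, where $\gamma$ and $\chi$ involve only $e^5,\dots,e^{11}$. Put $x=|\alpha|^2$, $s=|\gamma|^2$, and $y=|\chi|^2$, so that $|F|^2=x+s+y$.

In seven variables, $\chi\wedge\chi=0$ and $|\gamma\wedge\chi|^2\leq sy$. Hence $|F\wedge F|^2\leq4(x+s)y$. The first four diagonal entries of $F^2$ are $x,x,x,x+s$, and the other seven add up to $3s+4y$. So the left side of (\ref{algi}) is at least
\[
q=3x^2+(x+s)^2+\tfrac17(3s+4y)^2-\tfrac43(x+s+y)^2-\tfrac12(x+s)y .
\]
Expanding,
\begin{align*}
42\,q&=112x^2+40s^2+40y^2-28xs-133xy+11sy\\
&=112\big(x-\tfrac18s-\tfrac{19}{32}y\big)^2+\tfrac{153}4s^2-\tfrac{45}8sy+\tfrac{33}{64}y^2 .
\end{align*}
This quadratic form is positive definite, because $45^2<153\cdot33$. \eop

\noindent{\it Proof of Theorem \ref{main}(a). }
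Suppose that $\I(|\Ric(g)|)<\infty$. By Lemma \ref{model}, $(\bar g,\bar F)$ solves the Euclidean flow, and $\I(|\Ric(\bar g)|)<\infty$. Choose $e^1,\dots,e^m$ along $N$. Then $\bar F$ is as in Lemma \ref{alg}, with $\alpha=E$ if $p=2$, $\alpha=Ee^4$ if $p=3$, and $\alpha=0$ if $p\geq4$. Since
\[
2|d^\dagger\bar F|^2-|d^\dagger\bar F|\,|\bar F\wedge\bar F|\geq-\tfrac18|\bar F\wedge\bar F|^2,
\]
we get $\D\geq\delta|\bar F|^4$. By Proposition \ref{key}, $|Rm(\bar g)|+|\bar F|^2$ is bounded. Hence $Rm(\hat g)$, $\rho$, $E$, and $\Psi$ are bounded. By (\ref{ode}) so is $f$, and therefore so is $\beta$. This contradicts (\ref{old1}). \eop

\subsection{The case $\sigma=1$ and $p\leq3$}

Here $|F|^2=|\Psi|^2-|E|^2$ is indefinite, and the previous argument is not available. On the other hand, $|E|^2$ and $|\Psi|^2$ now enter the equation for $f$ with the same sign.

\medskip
\noindent{\it Proof of Theorem \ref{main}(b). }
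We work with (\ref{red}) itself, without the change of gauge. Suppose that $|\Ric(g)|\leq K$ for a constant $K$, and that $\min_Mf$ does not tend to $-\infty$. Put $U=\frac23|E|^2+\frac13|\Psi|^2$.

\smallskip
{\it Step 1: uniform equivalence of the metrics.} By (\ref{ode}), $\p_tf=-2\rho-U$, so $f-2Kt$ is nonincreasing in $t$. Hence $f$ is bounded and converges pointwise as $t\to T$. Moreover, for $s<t$,
\begin{equation}\label{intU}
\int_s^tU(x,t')\,dt'\leq|f(x,t)-f(x,s)|+2K(t-s).
\end{equation}
By (\ref{ode}) again, $|\p_t\bar g|\leq C(1+U)$. So the metrics $\bar g(t)$ are uniformly equivalent to $\bar g(0)$, and the metrics $\hat g(t)$ to $\hat g(0)$.

\smallskip
{\it Step 2: uniform convergence.} By (\ref{ric}), the function
\[
\Delta e^{mf/2}=m\,e^{mf/2}(\lambda e^{-f}-\rho)
\]
is bounded. In a fixed finite atlas of $M$, this is a divergence form equation for $e^{mf/2}$, with ellipticity constants independent of $t$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} bounds $e^{mf/2}$ in a H\"older norm, uniformly in $t$. The functions $f(\cdot,t)$ are therefore equicontinuous, and they converge uniformly. By (\ref{intU}),
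\begin{equation}\label{small}
\lim_{s\to T^-}\ \sup_{x\in M}\int_s^TU(x,t)\,dt=0 .
\end{equation}

\smallskip
{\it Step 3: integral curvature bounds.} By (\ref{small}), there is $t_1<T$ such that $e^{-\kappa}\bar g(t_1)\leq\bar g(t)\leq e^\kappa\bar g(t_1)$ for $t\geq t_1$. The smooth metric $\bar g(t_1)$ satisfies the volume bound in (\ref{A1}) at small scales, and $\Ric(\bar g)$ is bounded. By (\ref{stab}), there is $r>0$ such that $\bar g(t)$ has $V(r)$ for all $t\geq t_1$. By Step 1, a bounded number of balls of radius $\theta r$ cover $N\times M$. So (\ref{A2}), with $\nu=11$, and (\ref{rmbar}) give
\begin{equation}\label{L22}
\int_M\big(|Rm(\hat g)|^{22}+|\nabla^2e^{f/2}|^{22}\big)\leq C .
\end{equation}
The Lipschitz function $|\nabla e^{f/2}|$ vanishes at a maximum point of $f$, and its gradient is bounded in $L^{22}$. As $22>n$, Morrey's inequality for the metric $\hat g(0)$ shows that $|\nabla f|\leq C$. Consequently $|\A|^2\leq3U+C$.

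\smallskip
{\it Step 4: conclusion.} Let $\Lambda$ be defined as in \S3, for the pair $(\hat g,\A)$. The estimates of Lemma \ref{shi} are invariant under diffeomorphisms, so they hold for (\ref{red}). By (\ref{unb}), there are points $(x_k,t_k)$ with $t_k\to T$ and $L_k=\Lambda(t_k)\to\infty$, at which $|Rm(\hat g)|+|\A|^2=L_k-2/T$. For large $k$, either $|Rm(\hat g)|\geq L_k/4$ or $U\geq L_k/5$ at $(x_k,t_k)$.

In the first case, Lemma \ref{shi} gives $|Rm(\hat g)|\geq L_k/8$ on a ball of radius $cL_k^{-1/2}$. By Step 1, this ball has volume at least $cL_k^{-n/2}$. Then (\ref{L22}) gives $L_k^{22-n/2}\leq C$, which is false for large $k$.

In the second case, we use that $|\p_tU|\leq CL_k^2$ on $[T/2,t_k]$. For the flow (\ref{gauge}), this follows from (\ref{sys}) and Lemma \ref{shi}. Undoing the change of gauge adds the term $\frac m2\langle\nabla f,\nabla U\rangle$, which obeys the same bound. Hence $U(x_k,\cdot)\geq L_k/10$ on $[t_k-c/L_k,t_k]$, and the integral of $U(x_k,\cdot)$ over this interval is at least $c/10$. For large $k$ this contradicts (\ref{small}). \eop

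\subsection{The criteria in terms of the curvature of $\hat g$}

We now use the flow (\ref{gauge}), and write $\xi=|\nabla f|^2$ and $\psi=|\Psi|^2$. The Bochner formula gives
\begin{equation}\label{xi}
\ho\xi=-2|\nabla^2f|^2-\tfrac m2\xi^2-\hat h(\nabla f,\nabla f)+2\langle\nabla S,\nabla f\rangle .
\end{equation}

\noindent{\it Proof of (\ref{c1}). }
Suppose that
\[
K(t)=1+\sup_{M\times[0,t]}\big(|\Ric(\hat g)|+|E|^2+\psi+\lambda_+e^{-f}\big)
\]
is integrable. Since $S\geq-CK$, the maximum principle bounds $f$ from below. So $w$ is bounded, and $|S|+|\hat h|\leq CK$. We claim that $\xi\leq CK$.

Fix $t$ and write $K=K(t)$. Using $\langle\nabla S,\nabla f\rangle=\dv(S\nabla f)-S\Delta f$ in (\ref{xi}), we find on $[0,t]$
\[
\ho\xi\leq-\tfrac14\xi^2+CK^2+2\,\dv(S\nabla f).
\]
Let $\mu=\xi(x_0,t_0)$ be the maximum of $\xi$ on $M\times[0,t]$. Suppose that $t_0\geq3T/4$ and $\mu\geq N_0K$, where $N_0\geq4/T$ is large. Rescale by $\mu$ as in the proof of Proposition \ref{key}. In the rescaled flow, $|\Ric(\hat g)|+|\p_t\hat g|\leq C$, and $z=1-\xi\geq0$ satisfies
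\[
\ho z\geq\tfrac18-\tfrac12z+\dv Y,\qquad Y=-2S\nabla f,\qquad|Y|\leq C/N_0 .
\]
Lemma \ref{minp}, with $a=1$ and $b=0$, gives $0=z(x_0,0)\geq c_1-C/N_0$. This is impossible once $N_0$ exceeds a constant independent of $t$. Hence $t_0<3T/4$ or $\mu<N_0K$, and the claim follows.

Proposition \ref{growth} now applies with $Q=CK$, and it gives $\Lambda\leq CK$. By Lemma \ref{shi}, $\Lambda$ is bounded. This contradicts (\ref{unb}). \eop

The criterion (\ref{c2}) is an immediate consequence of (\ref{c1}) and the following lemma.

\begin{lemma}
Let $K(t)=1+\sup_{M\times[0,t]}\big(|Rm(\hat g)|+|E|^2+\lambda_+e^{-f}\big)$. Then $\xi+\psi\leq CK(t)$ on $M\times[0,t]$.
\end{lemma}

\pf Fix $t$ and write $K=K(t)$. For either sign of $\lambda$, we have on $[0,t]$
\[
|\hat h|\leq C(\psi+K),\qquad-S\leq C(\psi+K),
\]
\[
\langle\nabla S,\nabla f\rangle\leq C|\nabla f|\big(|\Psi||\nabla\Psi|+K^{1/2}|\nabla E|\big)+2K\xi .
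\]
So (\ref{xi}) and Young's inequality give
\[
\ho\xi\leq-2|\nabla^2f|^2-\tfrac14\xi^2+C_3\big(\psi^2+|\nabla\Psi|^2+|\nabla E|^2+K^2\big).
\]
The variation of the metric contributes $-\langle\p_t\hat g,\Psi^2\rangle$ to $\p_t\psi$. Here $\langle df\otimes df,\Psi^2\rangle\geq0$, and $|\Psi^2|^2-\frac43\psi^2\geq\frac4{15}\psi^2$ because $n\leq10$. Hence, after enlarging $C_3$,
\begin{align*}
\ho\psi&\leq-2|\nabla\Psi|^2-\tfrac4{15}\psi^2+C\big(\psi|\nabla E|+K^{1/2}|\Psi||\nabla\Psi|+K\psi\big)\\
&\leq-|\nabla\Psi|^2-\tfrac15\psi^2+C_3\big(|\nabla E|^2+K^2\big).
\end{align*}
Finally, the equation for $E$ in (\ref{gauge}) gives, for any $\eta>0$,
\begin{align*}
\ho|E|^2&\leq-2|\nabla E|^2+CK\big(|\nabla^2f|+\xi+\psi+K\big)\\
&\quad+CK^{1/2}\big(|\Psi||\nabla\Psi|+|\nabla f|\psi\big)\\
&\leq-2|\nabla E|^2+\eta\big(|\nabla^2f|^2+|\nabla\Psi|^2+\xi^2+\psi^2\big)+C_\eta K^2 .
\end{align*}
Take $N_1=5(C_3+1)$, $N_2=C_3(1+N_1)$, and $\eta=1/(8N_2)$. Then $G=\xi+N_1\psi+N_2|E|^2$ satisfies
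\[
\ho G\leq-\tfrac18(\xi^2+\psi^2)+CK^2\leq-cG^2+CK^2 .
\]
The maximum principle gives $G\leq CK$ on $[0,t]$. \eop

This completes the proof of Theorem \ref{main}.

\appendix

\section{Conventions}

Compact manifolds are assumed connected, oriented, and without boundary. The constants $c,C>0$ may change from line to line. Unless stated otherwise, they may depend on the given solution, but not on the point or the time at which an estimate is made.

For an orthonormal coframe $e^i$, the forms $e^{i_1}\wedge\dots\wedge e^{i_k}$ with $i_1<\dots<i_k$ are orthonormal, and $\alpha\wedge\star\gamma=\langle\alpha,\gamma\rangle dV$. For a $k$-form $\alpha$ we set $\alpha^2_{ij}=\langle\iota_i\alpha,\iota_j\alpha\rangle$, so that $\mathrm{tr}\,\alpha^2=k|\alpha|^2$. For symmetric $2$-tensors, $\langle h,h'\rangle=h_{ij}h'_{ij}$. We write $d^\dagger=-\iota_i\nabla_i$, $\Box=dd^\dagger+d^\dagger d$, and $\Delta=\nabla_i\nabla_i$. The symbol $*$ stands for a linear combination, with constant coefficients, of contractions formed with the metric and the volume form.

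\section{Examples}

Let $\sigma=1$ and $p\leq3$, and let $\tilde g$ be the Minkowski metric. On a product of flat tori $M=\mathbb T^{3-p}\times\mathbb T^7$, set
\[
e^{4f}=1-\tfrac83t,\qquad
\hat g=e^fg_{\mathbb T^{3-p}}+e^{-f/2}g_{\mathbb T^7},\qquad
\beta=dV_{\mathbb T^{3-p}},\qquad\Psi=0,
\]
where $\beta=1$ if $p=3$. Then $|E|^2=e^{-4f}$ and $\p_tf=-\frac23|E|^2$. The tensor $\hat h$ equals $-\frac23|E|^2\hat g$ on the first factor and $\frac13|E|^2\hat g$ on the second. So this is a solution of (\ref{red}) with $T=3/8$, along which both $g$ and $\hat g$ are flat. It shows that the second alternative in Theorem \ref{main}(b) is needed, and so is the term $|E|^2$ in (\ref{c2}).

The other two terms in (\ref{c2}) are needed already when $\beta=\Psi=0$. For the curvature term, take a shrinking round sphere with $f=0$ and $\lambda=0$. For the last term, take a static flat torus with $\lambda>0$ and $e^f=1-2\lambda t$.

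\medskip
Finally, the inequality (\ref{algi}) does not hold for all $4$-forms in dimension $11$. Let $\omega$ be the standard K\"ahler form of $\mathbb C^5$, and let $\gamma$ be a multiple of the primitive form
\[
\mathrm{Re}\sum_{j\in\mathbb Z/5}dz_j\wedge dz_{j+1}\wedge d\bar z_{j+4},
\]
normalized by $|\gamma|^2=3$. It is invariant under the cyclic shift and under $z_j\mapsto e^{2\pi i\,3^j/11}z_j$. The group they generate acts irreducibly on $\mathbb R^{10}$, so $\gamma^2$ is a multiple of the metric. For $F=\frac12\omega\wedge\omega+e^{11}\wedge\gamma$ one finds
\[
|F|^2=13,\qquad|F^2|^2=10\big(\tfrac{49}{10}\big)^2+9,\qquad|F\wedge F|^2=192 .
\]
The left side of (\ref{algi}) is then $-7/30$. This is why our method does not remove the second term in Theorem \ref{euclid}.

\end{document}
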